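# Longest common extensions over general alphabets take inverse-Ackermann time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosolobov conjectured that q longest common extension queries on a length-n string over a general ordered alphabet can be answered online in O(n+q) time. We disprove this: n queries require Ω(nα(n)) time, even for Las Vegas algorithms in the cell-probe model. We also answer n queries deterministically in O(nα(n)²) time, using only equality tests on letters. The previous bounds were O(n log log n) for ordered alphabets and O(n log n) for unordered ones.

## 1. Introduction

For a string w = w[0..n), let LCE(i,j) be the length of the longest common prefix of the suffixes starting at i and j. Over a *general* alphabet, letters are accessible only through comparisons: three-way comparisons if the alphabet is ordered, and equality tests if it is unordered. We study the total time, including preprocessing, to answer q queries online.

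**Previous results.** Kosolobov [11] answered n queries over ordered alphabets in O(n log^{2/3} n) time and used this to compute all runs. He conjectured that runs can be computed in linear time. In his conclusion he tentatively made the stronger conjecture that any q queries can be answered in O(n+q) time.

Gawrychowski, Kociumaka, Rytter and Waleń [10] obtained O(q log log n + n log* n) time for ordered alphabets and O(q log n + n log* n) for unordered ones. To my knowledge these are still the best bounds for arbitrary queries (see also [7]). Crochemore et al. [5] obtained O(q + nα(n)) for *non-crossing* queries. Ellert and Fischer [6] proved the conjecture on runs by treating only the particular queries that runs require.

I know of no previous superlinear lower bound. Counting comparisons cannot give one, since O(n+q) comparisons suffice [10]. The known time–space trade-offs [2, 12] give nothing when linear space is allowed.

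**New results.** Let α(m,n) be the inverse Ackermann function of Section 2, and let α(n) = α(n,n).

**Theorem 1.** For q ≥ n, every deterministic or Las Vegas algorithm answering q online LCE queries over a general ordered alphabet needs Ω(q·α(q,n)) expected time on some input. This holds in the cell-probe model with O(log n)-bit cells.

**Theorem 2.** A deterministic word-RAM algorithm answers q online LCE queries over a general unordered alphabet in O((n+q)·α(n+q,n)²) total time.

Both theorems therefore apply to both kinds of alphabet. They have the following consequences.

- The O(n+q) conjecture is false.
- For q ≥ n, constant amortized time is possible **if and only if** α(q,n) is bounded.
- O(q + n log* n) time always suffices, because α(m,n) ≤ 2 for m ≥ n log* n. This removes the factors log log n and log n from [10].
- The Landau–Vishkin method [13] computes an edit distance k in O((n+k²)α(n)²) time with equality tests alone.

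The two bounds differ by one factor of α, and I do not close that gap.

**Borrowed ideas.** The lower bound adapts the chronogram method of Fredman and Saks [8] and the separators of Pătraşcu and Demaine [14]. The new difficulty is that the string is fixed, so the algorithm can inspect it ahead of the queries. The algorithm uses difference covers [3, 10, 11], table lookup on small sets [9], and a hierarchy of scales like those used for range products [1].

## 2. The Ackermann function

Logarithms are binary, and f^{(j)} is the j-fold iterate of f. As in [10], define

$$A_1(j)=2^j,\qquad A_{i+1}(j)=A_i^{(j)}(2),\qquad \alpha(m,n)=\min\{i: A_i(\lfloor m/n\rfloor)>\log n\}.$$

The function is monotone in both i and j, and

$$A_{i+1}(j)\ge A_i(2^j),\qquad\qquad A_{i+1}(j)\ge 2^{A_i(j)}\quad(i\ge2). \tag{1}$$

The first inequality follows from $A_i^{(j-1)}(2)\ge 2^j$. It gives $A_{i+1}(j)\ge A_i(j+1)=A_{i-1}(A_i(j))$, which implies the second.

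## 3. The lower bound

A *step* reads a cell, writes a cell, or makes a three-way comparison of two letters. Cells and addresses have O(log n) bits. The initial memory is independent of w, and memory is the only state kept between operations. Other computation is free, and the algorithm is told n, q and the serial number of each query.

We give a distribution on inputs. By fixing the random bits, it suffices to consider a deterministic algorithm that never gives a wrong answer.

Put ρ = ⌊q/n⌋ and k = ⌊α(q,n)/4⌋ − 1, so that $A_{4k+3}(\rho)\le\log n$. Each query is charged at least unit time, so we may assume that k exceeds a large constant.

### 3.1 The input distribution

Let K = cρk², where c is an integer constant chosen later. The *time tree* has all its leaves at depth k. Its nodes are numbered 0,…,T−1 in preorder, and an internal node t has K·2^t children. In particular, K ≤ T.

**Lemma 3.** $2^{2^T}\le\log n$.

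*Proof.* Let P_h(t) be the first number after a subtree of height h rooted at t. Then P_0(t) = t+1 and $P_{h+1}(t)=P_h^{(K2^t)}(t+1)$.

For t ≥ K we have $P_h(t)\le A_{3h+1}(t)$. Indeed, by induction and (1), with i = 3h+1,

$$P_{h+1}(t)\le A_i^{(K2^t+t)}(2)=A_{i+1}(K2^t+t)\le A_{i+1}(2^{2^t})\le A_{i+3}(t).$$

For large k we have $K\le A_1^{(k)}(\rho)$. Hence $T=P_k(0)\le A_{3k+1}(K)\le A_{4k+1}(\rho)$. Now apply the second part of (1) twice. ∎

**The string.** Let L = 2k, and let N be the largest multiple of 2^T with NL ≤ n. Then N ≥ n/(4k). The string consists of N *rows* of length L, padded with a fixed letter larger than all others. Set

$$R_t=\{0,\dots,N/2^t-1\},\qquad F_t=R_t\setminus R_{t+1},\qquad N_t=|F_t|=N/2^{t+1}.$$

For each t < T, independently choose a uniform bijection π_t: F_t → R_{t+1}, and make π_t(x) the parent of row x. The resulting trees are called *families*, and each has 2^T rows.

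The *t-leader* of a row is its nearest ancestor in R_t, possibly itself. It depends only on π_0,…,π_{t−1}. Each row in R_t is the t-leader of exactly 2^t rows.

For each family and each column b < L, choose an independent uniform real ξ ∈ [0,1). Every row of the family has the letter (b,ξ) in column b. Letters are ordered lexicographically. Almost surely, all the reals are distinct.

**The queries.** A query on rows x,y means LCE(xL,yL). The *block* of node t starts with the queries (x,π_t(x)) for all x ∈ F_t.

- If t is internal, the blocks of its children follow.
- If t is a leaf, ⌊μ(t)q/2⌋ *tests* follow. Here μ(t) is the probability of reaching t from the root by choosing uniformly random children. Each test picks an independent uniform row and queries it against its (t+1)-leader.

The query sequence is the block of the root. It has at most N + q/2 ≤ q queries. By Lemma 3, μ(t) ≥ (T2^T)^{−T} ≥ 1/log n, so leaf t has at least μ(t)q/4 tests.

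Let C be the expected total number of steps. We assume C ≤ qk, since otherwise we are done.

### 3.2 A test must often read from each epoch

Fix an internal node t, a child t′, and the serial number z of a test in the block of t′. The *epoch* is the period from the start of block t to the start of block t′. Define:

- E, the set of cells whose last write before query z was in the epoch;
- Y, the number of steps made in block t′ before query z.

Call a row *good* if its test, when posed as query z, takes fewer than k steps and reads no cell of E. Let p be the probability that the row actually tested is good.

**Lemma 4.** $2p-1\le\gamma\,\mathbb E[Y]/N_t+1/4$, where γ depends only on the constant in the word size.

*Proof.* Call a row in F_t *exposed* if it is the t-leader of a good row, and let e be the number of exposed rows. The expected number of good rows is pN, and only N/2 rows have their t-leader outside F_t. Hence

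$$\mathbb E[e]\ge(2p-1)N_t.\tag{2}$$

We construct a short message that nearly determines π_t on the exposed rows.

*Step 1: a compressible substitute for w.* Consider the comparisons in the *history*, meaning everything before query z. Follow them by the comparisons in the first k steps of each of the N possible tests z. Their expected number is at most C + Nk ≤ 2qk.

Condition on the bijections and the test rows, and process these comparisons in order. When two different reals from one column are compared, reveal their binary expansions up to and including the first difference.

The next comparison is determined by the bits revealed so far, so the unrevealed bits remain uniform. At each bit position where something new is revealed, the two bits differ with probability 1/2. A comparison therefore reveals at most four new bits in expectation.

Let w* be obtained by replacing each real by its revealed prefix followed by zeros. All the comparisons considered have the same outcome on w* as on w. Each real occurs at 2^T positions, so w* has a description of expected length O(n + 2^T qk) = O(2^T qk).

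*Step 2: the message.* The decoder knows all π_s with s ≠ t and all test rows. It also knows a sequence H_1, H_2, … of independent uniform subsets of the address space. All this is independent of π_t. The message has three self-delimiting parts:

1. the string w*;
2. the addresses and current contents of the cells written in block t′ before query z;
3. the index of the first set H in the sequence that avoids E and contains every cell read by the test of a good row.

Each set satisfies the last condition with probability at least 2^{−|E|−Nk}. So the index takes O(C + Nk) bits in expectation, and the whole message has expected length

$$O(2^Tqk+\mathbb E[Y]\log n).\tag{3}$$

*Step 3: decoding.* The queries before block t do not depend on π_t. The decoder runs the algorithm on w* up to the start of that block and then applies the writes in part 2. It now knows the contents, just before query z, of every cell outside E. In particular, it knows every cell of H.

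For each row x and each r ∈ R_{t+1}, it simulates the query (x,r) as query z on w*. It *accepts* the pair if the simulation reads only cells in H, ends in fewer than k steps, and returns at least L. Every good row is accepted together with its current leader.

We claim that every accepted pair lies in one family. The simulation is the true execution on w* of the history followed by (x,r). This last query makes fewer than k comparisons, so it leaves one of the 2k columns, say b, untouched.

Form a string w** from w* by breaking ties in column b according to the original reals. Every comparison in the history keeps its outcome: strict inequalities stay strict, and the equalities found were already equalities in w. The last query does not touch column b. So the algorithm also returns at least L on w**. This answer is correct, so x and r have the same original real in column b. The claim follows.

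Suppose that (x,r) is accepted and that x has t-leader y ∈ F_t. Then π_t(y) belongs both to R_{t+1} and to the family of r. This set has at most 2^T elements, and the decoder can compute it from the later bijections. Thus the decoder has at most 2^T candidates for π_t(y) whenever y is exposed.

*Step 4: entropy.* Let M be the expected length of the message. Then

$$N_t\log N_t-2N_t\le\log(N_t!)\le M+\mathbb E\big[(N_t-e)\log N_t+eT\big].$$

By Lemma 3, log N_t − T ≥ (log n)/2, and

$$2^Tqk/N_t\le 8\cdot4^T\rho k^2\le 8T4^T=o(\log n).$$

Together with (2) and (3), these inequalities prove the lemma. ∎

### 3.3 Proof of Theorem 1

Choose a leaf according to μ, and a uniform test in that leaf. The path from the root defines k disjoint epochs, one for each proper ancestor of the leaf.

Fix a depth, and condition on the ancestor t at that depth. Its child t′ is uniform among K2^t children with disjoint blocks. So the average of 𝔼[Y] is at most C/(K2^t). Since N_t ≥ n/(8k2^t) and C ≤ 2ρnk, the average of γ𝔼[Y]/N_t is at most 16γ/c.

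Take c ≥ 64γ. By Lemma 4, with probability at least 1/4 the test either takes at least k steps or reads a cell last written in this epoch.

The number of the k epochs for which this event occurs is at most the number of steps of the test. Thus the test takes at least k/4 steps in expectation. Each leaf t has at least μ(t)q/4 tests, so C ≥ qk/16 = Ω(qα(q,n)). ∎

## 4. The algorithm

### 4.1 Conventions and tools

The word size is Θ(log n), and n is large. Extend w in both directions by letters that occur nowhere else. We assume i ≠ j in every query, and for now that q is known. Put

$$m=n+q,\qquad a=\alpha(m,n),\qquad d=\lfloor\sqrt{m/n}\rfloor,\qquad\lambda=\lfloor(\log n)^{1/8}\rfloor.$$

In this section a *step* is a word operation, an equality test, or a union–find operation. We use three published results.

- **Union–find [15].** F ≥ M operations on M elements take O(Fα(F,M)) time.
- **Dynamic trees [4].** Lowest common ancestor (LCA) queries, insertion of leaves and internal nodes, and deletion of leaves and unary nodes can all be done in O(1) time.
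- **Slow LCE [10, Lemma 6.3 of the arXiv version].** Give a query for min(LCE(i,j), 4^k) weight k+1. An online sequence of total weight W takes O((n+W)α(n+W,n)) time and uses only equality tests.

For g = 4^s ≤ n, define the *cover*

$$S_g=\{p:\ p\bmod g<2^s\ \text{ or }\ 2^s\mid p\}.$$

It is g-periodic and has O(n/2^s) elements in [0,n]. Given i and j, choose δ ∈ [0,g) with i+δ ≡ ((i−j) mod 2^s) (mod g). Then i+δ and j+δ both lie in S_g. In the same way, we can shift any pair *backwards* by less than g into S_g.

Most of our structures are *learners*. A call to **guess** returns a lower bound on the true answer. If the caller then finds that the bound was too small, it may call **teach** before using that structure again. We bound the total number of teach calls.

A query will climb a tree of scales of height O(a) to estimate its answer, and then descend to locate the mismatch. The key is Lemma 9. It passes from any scale to any smaller one in O(1) steps, and its number of mistakes depends only on the smaller scale.

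### 4.2 Tracks and prefix learners

A *prefix learner of depth D* holds a growing set of *rows*, each standing for a hidden string of length D. It guesses the length of the longest common prefix of two rows. It learns about the strings only through teach calls.

We construct it from a more general structure. A *track* is a hidden string x[−D+1..D], with *windows* W_x(p) = x[p−D+1..p] for 0 ≤ p ≤ D. We use an auxiliary prefix learner of depth D, called the *dictionary*, and call its rows *entries*. We maintain three invariants.

- Each track has a *frontier* f(x), initially 0. For 1 ≤ p ≤ f(x), it stores an entry e_x(p) whose hidden string is W_x(p).
- The tracks with f(x) < D are partitioned into *bundles*, initially singletons. All members of a bundle have the same window W_x(f(x)+1).
- Each bundle has a trie, that is, successively finer partitions P_1, P_2, … of its members, where P_1 has one part. Tracks in one part of P_h agree on the h letters after their frontiers. A track with fewer than h letters left is a singleton in P_h.

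For x ≠ y, let κ(x,y) be the largest h such that x and y share a part of P_h, or 0 if they are in different bundles. There are two updates.

- **Merge(x,y)** unites the parts of x and y at level κ(x,y)+1. If κ(x,y) = 0, it unites their bundles.
- **Advance(B,e)** takes an entry e for the common window of bundle B. Each member stores e and increments its frontier. The parts of P_2 become bundles and inherit their subtries. Tracks that reach frontier D leave the bundles.

**Lemma 5.** Suppose there are r tracks, and bundles have at most S members, where S ≥ 2. Then there are at most rD updates. Computing κ takes O(1) steps, and all updates take O(rD log² S) steps in total. If D ≤ λ and S ≤ 2λ², they take O(rD) steps. At most O(rD) union–find elements are created.

*Proof.* Call a pair (x,p) with f(x) < p ≤ D an *open slot*. A part of P_h defines a class of open slots (x, f(x)+h). A merge unites two classes. An advance removes one class and preserves the others. This bounds the number of updates.

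In general, store the compacted tries under a common root in the structure of [4], so that κ is an LCA query. Keep the leaves of each bundle in left-to-right order in a balanced search tree.

For a merge, find the two parts by binary search with LCA queries, in O(log² S) time. Delete the subtree of the smaller part and reinsert it beside the other, in O(log S) time per track. Charge this to the slots of the smaller part. Their class at least doubles, so each slot is charged at most log S times. An advance rebuilds its bundle in O(|B| log S) time and closes |B| slots.

If D ≤ λ and S ≤ 2λ², the matrix of κ-values of a bundle has o(log n) bits. Store it in one word, and perform all operations on it with shared lookup tables built in o(n) time. Keep the members in a linked list.

Union–find gives the bundle of a track. Additive offsets on the union–find edges, maintained during linking and path compression, give its index in that bundle. Queries and merges now take O(1) steps. An advance builds the new bundles from fresh union–find elements in O(|B|) steps. ∎

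A *track query* (x,p,y,p′) comes with the promises

$$p\le f(x),\qquad p'\le f(y),\qquad W_x(p)=W_y(p').$$

Its answer is the length of the longest common prefix of x[p+1..D] and y[p′+1..D]. This is at most c = D − max(p,p′). If (x,p) = (y,p′), we return c. Otherwise we put u = min(f(x)−p, f(y)−p′) and guess as follows.

1. If u > 0, get the dictionary's guess h for e_x(p+u) and e_y(p′+u). By the promise, these windows agree on their first D−u letters. Teach the dictionary and ask again until h ≥ D−u. If h < D, return h − (D−u), and pass any subsequent teach to the dictionary.
2. Otherwise the first u letters are known to agree. If u = c, return c.
3. If f(x)−p < f(y)−p′, return u. A teach tells us that W_x(p+u+1) = W_y(p′+u+1), so we then advance the bundle of x with e_y(p′+u+1). The opposite inequality is symmetric.
4. Otherwise return u + κ(x,y). On a teach, call Merge(x,y). If the bundle now has at least Dλ members, create an entry for its common window and advance the bundle with it.

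In case 4, when two bundles are united, their common windows are equal by the promise and the teach. So the invariants hold throughout, and every guess is a lower bound. We also let the caller advance any bundle by supplying a correct entry.

Define β(D) = 1 for D ≤ λ, and β(D) = log² D otherwise.

**Lemma 6.** With r tracks and G guesses, this structure takes O(G + rDβ(D)) steps, plus O(1) per dictionary call. It creates at most r/λ entries. At most rD teach calls are not passed to the dictionary. The number of dictionary guesses is at most G plus the number of dictionary teach calls.

*Proof.* Bundles never exceed 2Dλ members, so Lemma 5 gives the step bound. Every teach that is not passed on performs an update. Every entry created closes at least Dλ of the rD slots. The last statement follows from case 1. ∎

**Lemma 7.** For r = n^{O(1)} rows, there is a prefix learner of depth D that receives O(rD) teach calls, creates O(rD) union–find elements, and takes O(G + rDβ(D)) steps for G guesses.

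*Proof.* Turn each row into a track by prepending D blanks. A prefix query is then a track query with p = p′ = 0. Lemma 6 reduces the problem to a prefix learner with at most r/λ rows.

After 17 such reductions, at most r/log² n rows remain. For these, use Lemma 5 with no size limit and no advances: guess κ, and merge on a teach. These updates take O(rD) steps. The costs of the constantly many layers add up to the stated bounds. ∎

### 4.3 Exact answers within small groups

Consider *items*, which are strings of a common length H. We can test their letters for equality, and an expensive oracle returns the length lcp(x,y) of their longest common prefix. We maintain disjoint *groups* under creation of a singleton, union of two groups, and deletion of a group.

**Lemma 8.** Fix an integer c ≥ 0, and let groups have at most σ^c items, where σ ≥ 2. With r items created, G exact lcp queries within groups take O(G + rσ log^{O(1)} σ) steps and O(rσ log^{O(1)} σ) oracle calls.

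*Proof.* Call z ∈ Z *central* if it begins with every string that is a prefix of more than half of the items of Z. These majority prefixes form a chain.

A central item can be found with O(|Z| log |Z|) steps and oracle calls. Split Z into halves and recursively find a central item of each. The longest majority prefix of Z is a majority prefix in one of the halves, so one candidate begins with it. Choose the candidate for which the (⌊|Z|/2⌋+1)-th largest lcp with the items of Z is greater.

We prove the lemma by induction on c. The case c = 0 is trivial.

*Structure.* Each group has a list of *pivot* items and a table of their pairwise lcp values. A new singleton is its own pivot. Each item x stores its group, its largest lcp ℓ(x) with a pivot, and a pivot v(x) attaining that value.

The *class* of x consists of x and all y in its group with lcp(x,y) > ℓ(x). Such a y has ℓ(y) = ℓ(x), so the classes partition the group. We do not store the classes. Instead, we keep each class divided into *subgroups*, managed by the structure for c−1.

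To unite two groups, discard the structure of the smaller one and insert its items into the larger. Each inserted item is compared with all pivots and becomes a singleton subgroup.

*Queries.* For x and y, compute

$$h=\min\{\ell(x),\ \ell(y),\ \mathrm{lcp}(v(x),v(y))\}\le\mathrm{lcp}(x,y).$$

If h = H or the next letters differ, return h. Otherwise h equals ℓ(x) or ℓ(y), since if it were smaller than both, the two pivots would agree beyond h letters. So x and y lie in one class Z.

If their subgroups together have at most σ^{c−1} items, unite them if they are distinct, and recurse. Otherwise *split* Z as follows, and restart the query.

1. Find Z by comparing x with the whole group.
2. Add a central item z of Z as a pivot.
3. Update ℓ and v on Z, and replace the subgroups in Z by singletons.

Items outside Z are unaffected. Each new class inside Z is a singleton or shares a prefix that z does not have. So it has at most |Z|/2 items.

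*Cost.* Consider a group that receives N items during its lifetime. Use the potential Σ|Z| log |Z|, summed over its classes. An insertion raises it by O(log σ), and a split lowers it by at least |Z| > σ^{c−1}.

Hence the split classes have total size O(N log σ), and there are O(σ log σ) splits and pivots. The group uses O(Nσ log² σ) steps and oracle calls, and it creates O(N log σ) items in the lower structure.

Each item is inserted into O(log σ) groups, and each query makes at most one lower query. This completes the induction. ∎

### 4.4 Passing from one scale to a smaller one

**Lemma 9.** Let s < t, g = 4^s and τ = 4^t ≤ n. There is a structure with the following operations.

- guess(i,j) requires w[i−7τ..i) = w[j−7τ..j). It returns h with 0 ≤ h ≤ min(τ, LCE(i,j)).
- teach is allowed if h + g ≤ min(τ, LCE(i,j)).

It receives O(n/2^s) teach calls and creates O(n/2^s) union–find elements. For G guesses it takes O(G + β(4τ/g)·n/2^s + n/τ^{1/5}) steps, and it makes slow LCE queries of total weight O(n/τ^{1/5}).

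*Proof.* Treat strings of length g as single letters, and put D = 4τ/g.

*Tracks.* For each v ∈ S_g ∩ [0,n] with v mod τ < g, create a track whose p-th letter is w[v+(p−1)g..v+pg). Its window at p consists of the 4τ letters of w before position v+pg. Every position in S_g ∩ [0,n] equals v+pg for one track and one p ∈ [0,τ/g). The number r of tracks satisfies rD = O(n/2^s). We use Lemma 7 for their dictionary.

*Anchors.* An *anchor* is a position A ∈ S_τ ∩ [0,n], and its *context* is w[A−6τ..A). Anchors are initially *light* and may later become *heavy*.

Light anchors are kept in groups of at most τ² anchors with equal contexts, initially singletons. The groups are managed by Lemma 8 with items w[A..A+4τ), c = 8, σ = ⌈τ^{1/4}⌉, and slow LCE as the oracle.

A heavy anchor A points to a *table*. For each o ∈ [0,2τ), the table holds a dictionary entry for w[A−o−4τ..A−o). These strings depend only on the context, so anchors with equal contexts can share a table.

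*Guessing.* Shift (i,j) back by less than τ to anchors (A,B). Their contexts are equal by the requirement on i and j.

If both anchors are light and their groups together have at most τ² members, unite the groups if they are distinct. Lemma 8 then gives min(τ, LCE(i,j)) exactly, and we return it. No teach can follow.

Otherwise make both anchors heavy. If both were light, create one new table for all members of their two groups. If only one was light, give its whole group the table of the other. The groups concerned are deleted.

Next, shift (A,B) back by less than g to positions (i′,j′) in S_g. Put Δ = i−i′ < 2τ. Let (x,p) and (y,p′) be the corresponding track positions. Their windows are equal, since Δ + 4τ ≤ 7τ.

While f(x) < p, advance the bundle of x using the table of A. The window needed ends at most τ+g < 2τ positions before A, so the table contains it. Do the same for y and B.

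All promises of the track query (x,p,y,p′) now hold. Let h′ be its guess, and return

$$h=\min\{\tau,\ \max\{0,\ gh'-\Delta\}\}.$$

This is a lower bound, because LCE(i′,j′) = Δ + LCE(i,j).

*Teaching.* If a teach is allowed, then h < τ, and so

$$g(h'+1)\le\Delta+h+g\le\min\{3\tau,\ \mathrm{LCE}(i',j')\}.$$

Both tracks extend at least 3τ positions beyond i′ and j′. Hence h′ was too small, and we pass the teach to the track structure.

*Cost.* Each new table makes more than τ² anchors heavy. So the tables hold O(n/(2^t τ)) entries in total. Since D ≤ 4τ, the number of all dictionary entries times D is O(n/2^s). Lemmas 6 and 7 give the bounds for the tracks and the dictionary.

Apart from O(1) steps per guess, the groups use O(nτ^{−1/2}·τ^{1/4} log^{O(1)} τ) steps and oracle calls. Each call has weight O(log τ). Both totals are O(n/τ^{1/5}). ∎

### 4.5 The tree of scales

Let t₁ be the largest integer with 4^{t₁+1} ≤ λ. Let t₂ = ⌈3 log log n⌉ and t₃ = ⌊log₄ n⌋. We build a tree on {0,…,t₃}, numbered in preorder.

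Start with the preorder-numbered tree with all leaves at depth a+3 in which the root has d+1 children and every other internal node s has s children.

Let Q_h(s) be the first number after a subtree of height h rooted at s ≥ 1. Then Q_1(s) = 2s+1 and $Q_{h+1}(s)=Q_h^{(s)}(s+1)$. By induction, Q_{h+1}(s) ≥ A_h(s) for h ≥ 1. So the number of nodes is

$$Q_{a+2}^{(d+1)}(1)\ge A_{a+2}(d)\ge A_a(2^{2^d})\ge A_a(\lfloor m/n\rfloor)>\log n.\tag{4}$$

Keep only the nodes 0,…,t₁. Attach t₁+1,…,t₂ as children of t₁, and attach t₂+1,…,t₃ as children of t₂. The resulting tree has height at most a+5. We place two kinds of structure on it.

- For each node t with parent s, **Down_t** is the structure of Lemma 9.
- For each node s with children c_1 < … < c_D, **Up_s** is a prefix learner of depth D. It has a row for each p ∈ S_{4^s} ∩ [0,n]. The h-th letter of that row is the whole string w[p..p+7·4^{c_h}).

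### 4.6 Answering a query

The procedure **Extend_t(i,j)** returns min(4^t, LCE(i,j)). For t = 0 it makes one equality test. For t > 0 it requires the 7·4^t letters before i and j to agree. With s the parent of t, it works as follows.

1. Get a guess h from Down_t for (i,j).
2. Compute z = Extend_s(i+h, j+h).
3. If z < 4^s or h+z ≥ 4^t, return min(4^t, h+z). Otherwise teach Down_t and go to step 1.

The requirement of the recursive call holds, since the agreement before i and j extends through the next h letters. By induction, the returned value is correct. A teach happens only when h + 4^s ≤ min(4^t, LCE(i,j)), so it is allowed.

A query **LCE(i,j)** has two phases.

*Finding the scale.* Start at node 0. At an internal node s, shift (i,j) forwards by δ < 4^s into S_{4^s}, and get the guess h of Up_s for these two rows. If h > 0, move to the h-th child. Stop when h = 0 or at a leaf.

By induction, reaching a node t > 0 certifies that LCE(i,j) ≥ 7·4^t. Indeed, δ = 0 at the root, and at any other node the δ skipped letters have already been certified.

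*Finding the mismatch.* Let t be the node where we stopped. Set F = 7·4^t, or F = 0 if t = 0. Repeatedly compute z = Extend_t(i+F, j+F) and add z to F. If z < 4^t, return F.

Otherwise, after at most 32 rounds, F reaches 8·4^{t+1}. Since F ≤ n, the node t+1 exists. It is the preorder successor of t, so its parent s is on the path we followed. Moreover, it is child number h+1 of s, where h was the guess of Up_s. That guess was too small, because F − δ ≥ 7·4^{t+1}. We teach Up_s and restart the query.

### 4.7 Proof of Theorem 2

Every returned answer is correct, so it remains to bound the time.

Let deg(s) be the number of children of s. Let β_s be the largest β-factor in Up_s and in the Down structures of the children of s. We claim that

$$\sum_s \deg(s)\,\beta_s\,\frac n{2^s}=O(n\min\{d,\log n\}).\tag{5}$$

- For s < t₁, all depths are at most λ, so β_s = 1. The root contributes O(n min{d, log n}), and the other nodes contribute at most Σ sn/2^s = O(n).
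- Node t₁ contributes O(n(log log n)³/(log n)^{1/16}) = O(n).
- Node t₂ contributes O(n log³ n/2^{t₂}) = O(n).

By Lemmas 7 and 9, the sum (5) bounds, up to constants, both the number X of teach calls and the number M of union–find elements. The terms n/τ^{1/5} of Lemma 9 sum to O(n), since there is one Down structure for each τ.

Every repetition inside Extend and every restart follows a teach. The tree has height O(a), so there are O(a(q+X)) guesses. Since nd ≤ m, the total number of steps is O(am).

To convert steps into time, add dummy finds until there are at least dM union–find operations. This adds O(nd²) = O(m) operations. By (1) and (4), A_{a+3}(d) > n > log M. So each operation takes O(a) amortized time, and all steps take O(ma²) time.

The slow LCE queries have total weight O(n). Padding their weight to Θ(m) shows that they take O(ma) time.

Finally, if q is unknown, start with m = 2n, and rebuild with m doubled whenever n plus the number of queries exceeds m. By (1), halving m raises α(m,n) by at most 2. The total time is therefore O(Σ_j (m/2^j)(a+2j)²) = O(ma²). ∎

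## 5. Open questions

The complexity of n online queries lies between nα(n) and nα(n)². In the upper bound, one factor comes from union–find and the other from the height of the tree of scales. It is open whether the two can be made to add rather than multiply. Theorem 1 also leaves open whether linear time is possible for offline queries or for algorithms that may err.
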